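\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\Ccl}{C_{\mathrm{cl}}}
\newcommand{\gE}{\gamma_{\mathrm E}}
\numberwithin{equation}{section}
\title{An Entropy Identity and Threshold Attainment for\\
$L^p$-Perturbed Moser--Trudinger Functionals on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the supremum
\[
 S(\lambda,p)=\sup_{\|u\|_{H^1(\R^2)}\le1}
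 \int_{\R^2}\bigl(e^{4\pi u^2}-1-\lambda|u|^p\bigr)\,dx,
\]
Guo and Liu recently showed that extremals exist at both thresholds when
$p=2$, that the centred radial ones form compact sets, and that their masses
give the one-sided derivatives of $S$. We give a short proof of this theorem
and of its counterpart for $2<p\le4$. At the upper quadratic threshold, an
entropy identity expresses the first correction to the concentration level as
a variance. This replaces the fourth-order blow-up analysis of the
Euler--Lagrange equation. At all the other thresholds, the single test
function $\pi^{-1/2}e^{-|x|}$ excludes vanishing.
\end{abstract}

\section{Introduction and main results}

We consider the borderline values of $\lambda$ for the existence of extremals
in the problem
\begin{equation}\label{eq:problem}
 \begin{aligned}
 \A&=\{u\in H^1(\R^2):\|\nabla u\|_2^2+\|u\|_2^2\le1\},\\
 J_{\lambda,p}(u)&=\int_{\R^2}\bigl(e^{4\pi u^2}-1-\lambda|u|^p\bigr)\,dx,
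 \qquad S(\lambda,p)=\sup_{u\in\A}J_{\lambda,p}(u).
 \end{aligned}
\end{equation}
As in~\cite{GuoLiu}, \emph{normalized} means
$\|\nabla u\|_2^2+\|u\|_2^2=1$, and \emph{centred radial} means that $u$ is a
nonnegative nonincreasing function of $|x|$. We write $\N$ for the set of
functions with both properties.

The exponential inequality on bounded domains is due to Trudinger and
Moser~\cite{Trudinger,Moser}, and Carleson--Chang~\cite{CC} found an extremal
on the disk. The whole-space inequality with the full norm and its extremals
were treated by Ruf~\cite{Ruf} and Li--Ruf~\cite{LiRuf}. In this setting a
maximizing sequence may vanish as well as concentrate, as
Ishiwata~\cite{Ishiwata} observed. The concentration level, computed by
Nguyen~\cite{Nguyen}, is
\[
 \Ccl=4\pi e^{1-2\gE}<4\pi,
\]
with $\gE$ denoting Euler's constant. Chen--Lu--Zhu~\cite{CLZ} and
Chen--Jiang--Lu--Zhu~\cite{CJLZ} decided attainment in \eqref{eq:problem}
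except at two values of $\lambda$ when $p=2$, and at one value when
$2<p\le4$. Guo--Liu~\cite{GuoLiu} settled these remaining cases. Our purpose
is to give a simpler proof of their result.

For $u\in\A\setminus\{0\}$, put
$R(u)=\int_{\R^2}(e^{4\pi u^2}-1-4\pi u^2)\,dx$ and
\[
 Q_-(u)=\frac{R(u)}{\|\nabla u\|_2^2},\qquad
 Q_+(u)=\frac{J_{0,2}(u)-\Ccl}{\|u\|_2^2},\qquad
 Q_p(u)=\frac{J_{0,2}(u)-4\pi}{\|u\|_p^p}\quad(2<p\le4).
\]
With suprema over $\A\setminus\{0\}$, define
\[
 D_*=\sup Q_-,\qquad \lambda_-=4\pi-D_*,\qquad
 \lambda_+=\sup Q_+,\qquad \lambda_*(p)=\sup Q_p.
\]
The first theorem contains \cite[Theorem 1.1]{GuoLiu}.

\begin{theorem}\label{thm:quadratic}
One has $4\pi<D_*<\infty$, $-\infty<\lambda_-<0$ and
$4\pi+\Ccl<\lambda_+<\infty$.
\begin{enumerate}
\item The suprema of $Q_-$ and $Q_+$ are attained. An extremal for
$S(\lambda,2)$ exists if and only if $\lambda_-\le\lambda\le\lambda_+$.
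Moreover,
\[
 S(\lambda,2)=4\pi-\lambda\quad(\lambda\le\lambda_-),\qquad
 S(\lambda,2)=\Ccl\quad(\lambda\ge\lambda_+).
\]
In particular, $S(\lambda_-,2)=D_*$.

\item Any maximizing sequence for $Q_\pm$ in $\N$ is precompact in $H^1$, and
its limit points are extremals at $\lambda_\pm$. The same holds for any
sequence of centred radial extremals at parameters
$\lambda_n\in[\lambda_-,\lambda_+]$ tending to $\lambda_\pm$. In particular,
the set of centred radial extremals at $\lambda_\pm$ is compact.

\item The mass $\|u\|_2^2$ has a least value $m_-$ over the extremals at
$\lambda_-$, and a greatest value $m_+$ over those at $\lambda_+$. Both lie in
$(0,1)$, and as $h\downarrow0$,
\[
 S(\lambda_-+h,2)=D_*-m_-h+o(h),\qquad
 S(\lambda_+-h,2)=\Ccl+m_+h+o(h).
\]
The masses of arbitrary extremals at $\lambda_\pm\mp h$ tend to $m_\pm$, which
is therefore the mass of any strong limit. The left and right derivatives of
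$S(\cdot,2)$ are $-1$ and $-m_-$ at $\lambda_-$, and $-m_+$ and $0$ at
$\lambda_+$.
\end{enumerate}
\end{theorem}

The same lemmas also yield \cite[Theorem 1.2]{GuoLiu}.

\begin{theorem}\label{thm:endpoint}
Let $2<p\le4$. Then $0<\lambda_*(p)<\infty$.
\begin{enumerate}
\item The supremum of $Q_p$ is attained, and $S(\lambda,p)=4\pi$ for
$\lambda\ge\lambda_*(p)$. An extremal exists if and only if
$\lambda\le\lambda_*(p)$, so $\lambda_*(p)$ is the threshold of~\cite{CJLZ}.

\item Any sequence of centred radial extremals at parameters
$\lambda_n\le\lambda_*(p)$ tending to $\lambda_*(p)$ is precompact in $H^1$,
and its limit points are extremals at $\lambda_*(p)$.

\item The quantity $\|u\|_p^p$ has a greatest value $\sigma_p>0$ over the
extremals at $\lambda_*(p)$. As $h\downarrow0$, one has
$S(\lambda_*(p)-h,p)=4\pi+\sigma_ph+o(h)$, and $\|u_h\|_p^p\to\sigma_p$ for
arbitrary extremals $u_h$ at $\lambda_*(p)-h$.
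\end{enumerate}
\end{theorem}

In both theorems the work lies in showing that each quotient stays strictly
below its supremum when the mass $m=\|u\|_2^2$ of $u\in\N$ tends to $0$ or to
$1$. Our proof differs from that of~\cite{GuoLiu} at both ends.

For $m\to0$, Guo and Liu analyse concentrating solutions of the
Euler--Lagrange equation. They expand them to fourth order on growing
intervals, using two correctors of Mancini--Martinazzi~\cite{MM} and the
values of their integrals. We prove directly that
\begin{equation}\label{eq:key}
 R(u)\le\Ccl\bigl(1+m+o(m)\bigr)\qquad(u\in\N,\ m\to0).
\end{equation}
Up to negligible errors, Lemma~\ref{lem:entropy} writes $\log(R(u)/\Ccl)$ as
the variance of $\sqrt{4\pi}\,u$, under the measure proportional to
$e^{4\pi u^2}dx$ on a small disk, minus three nonnegative terms. This variance
is already of the order of the correction in \eqref{eq:key}, so only the
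limiting profile is needed to compute it. That profile is determined by the
vanishing of the nonnegative terms.

For $m\to1$, the issue is to show that $D_*>8\pi^2B_2$, where
\[
 B_2=\sup_{u\in H^1(\R^2)\setminus\{0\}}
 \frac{\|u\|_4^4}{\|\nabla u\|_2^2\|u\|_2^2}.
\]
In~\cite{GuoLiu}, the sharp Hausdorff--Young inequality bounds $B_2$, and this
bound is then exceeded by evaluating seventeen moments of a polynomial of
degree ten. The case $p=4$ is handled there by a separate study of the
optimizer for $B_2$. We obtain a better bound on $B_2$ by telescoping the
inequalities of Del Pino--Dolbeault~\cite{DD}. After that,
$\pi^{-1/2}e^{-|x|}$ serves for all $2\le p\le4$.

Several ingredients come from earlier work. The quotients, the dilation in
Lemma~\ref{lem:compact} and the comparison giving the slopes are taken
from~\cite{GuoLiu}; see~\cite{GuoLiuSingular} for a related separation
argument. Lemma~\ref{lem:test} is a variant, without gluing, of the Green test
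in \cite[Proposition 2.11]{GuoLiu}. Lemma~\ref{lem:peak} follows the
level-set argument of Moser~\cite{Moser} and Adams~\cite{Adams}.
Lemma~\ref{lem:entropy} is modelled on the one-dimensional Onofri-type
inequality used in~\cite{CC} and on its duality with
entropy~\cite{CarlenLoss,Beckner}. On the disk, Li--Sun~\cite{LiSun} have
recently used the Gibbs measure to obtain a different decomposition of the
Moser--Trudinger deficit. Ibrahim--Masmoudi--Nakanishi--Sani~\cite{IMNS}
separate a core from a linear Bessel tail, as we do, and expand the core
through its Euler--Lagrange equation.

Apart from textbook facts, including Schwarz rearrangement and properties of
the Bessel function $K_0$, the only result used without proof is inequality
\eqref{eq:DD} from~\cite{DD}. In particular, we do not assume Ruf's
inequality, the value of the concentration level or the classification
in~\cite{CJLZ}. The asymptotic theorems of~\cite{GuoLiu} for $p>4$ are a
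separate matter and are not treated here.

Section~\ref{sec:prelim} contains all the estimates, and
Section~\ref{sec:proofs} deduces the two theorems from them.

\section{Preliminary estimates and compactness}\label{sec:prelim}

Throughout, $2\le p\le4$, $m=\|u\|_2^2$ and $g=\|\nabla u\|_2^2$, with
subscripts for sequences. On $\N$ we have $m+g=1$ and $0<m<1$. Given
$u\in\A\setminus\{0\}$ with Schwarz rearrangement $u^*$, set
\begin{equation}\label{eq:hat}
 \widehat u(x)=u^*(x/\sqrt\kappa),\qquad
 \kappa=\frac{1-\|\nabla u^*\|_2^2}{\|u\|_2^2}\ge1.
\end{equation}
Then $\widehat u\in\N$. Passing from $u$ to $\widehat u$ multiplies
$J_{\lambda,p}$, $R$ and $\|\cdot\|_p^p$ by $\kappa$ and does not increase
$g$. Hence the suprema of $Q_\pm$ and $Q_p$ may be taken over $\N$.

For a radial function $u$, write $|x|^2=4e^{1-t}$ and
$w(t)=\sqrt{4\pi}\,u(x)$. Then $dx=4\pi e^{1-t}dt$, and
\begin{equation}\label{eq:coordinates}
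 g=\int_\R w'^2\,dt,\qquad m=\int_\R w^2e^{1-t}\,dt,\qquad
 R(u)=4\pi\int_\R\bigl(e^{w^2}-1-w^2\bigr)e^{1-t}\,dt.
\end{equation}
If $u\in\N$, then $w$ is nonnegative and nondecreasing. Monotonicity and the
Cauchy--Schwarz inequality give
\begin{equation}\label{eq:pointwise}
 w(t)^2\le me^{t-1}\quad(t\in\R),\qquad w(t)\le1+\sqrt{gt}\quad(t\ge1).
\end{equation}
Since $e^{w^2}-1-w^2\le w^4e^{w^2}$, it follows that
\begin{equation}\label{eq:far}
 \bigl(e^{w^2}-1-w^2\bigr)e^{1-t}\le m^2e^t\qquad(t\le1).
\end{equation}

\begin{lemma}\label{lem:subcritical}
The following statements hold.
\begin{enumerate}
\item If $u_n\in\N$ and $\inf_nm_n>0$, then along a subsequence
$u_n\rightharpoonup u$ in $H^1$, with $u$ centred radial,
$R(u_n)\to R(u)<\infty$, and $\|u_n\|_p\to\|u\|_p$ for $p>2$.
\item If $u\in\N$ and $g\le\frac12$, then
$\|u\|_6^6\le R(u)-8\pi^2\|u\|_4^4\le Cg^2$, with $C$ absolute.
\end{enumerate}
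\end{lemma}

\begin{proof}
For (i), take a subsequence that converges weakly and almost everywhere. Since
$\sup_ng_n<1$, the bounds \eqref{eq:pointwise} and \eqref{eq:far} supply
integrable majorants, and dominated convergence applies.

For (ii), the function $v(x)=(2g)^{-1/2}u(\sqrt{m/g}\,x)$ lies in $\N$ and has
mass $\frac12$, so $R(v)\le C$ by (i). For $j\ge3$ we have
$\|u\|_{2j}^{2j}=(2g)^j(m/g)\|v\|_{2j}^{2j}\le8g^2\|v\|_{2j}^{2j}$.
Both inequalities now follow from the exponential series.
\end{proof}

The next lemma provides the strict gap at the vanishing end.

\begin{lemma}\label{lem:gap}
One has $B_2<5/(9\pi)$. The function $u_0=\pi^{-1/2}e^{-|x|}\in\N$ satisfies
\[
 \|\nabla u_0\|_2^2=\frac12,\qquad \|u_0\|_4^4=\frac1{8\pi},\qquad
 R(u_0)>\frac{20\pi}9.
\]
\end{lemma}

\begin{proof}
In the plane, \cite[Theorem 1]{DD} with exponent $1+2s$ states that
\begin{equation}\label{eq:DD}
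 \int_{\R^2}|u|^{2+4s}\,dx\le(1+s)^{s-1}
 \Bigl(\frac{\|\nabla u\|_2^2}{\pi}\Bigr)^{s}\int_{\R^2}|u|^{2+2s}\,dx
 \qquad(s>0,\ u\in H^1(\R^2)).
\end{equation}
The constant is the one that gives equality for $(1+|x|^2)^{-1/(2s)}$. Apply
\eqref{eq:DD} successively with $s=\frac12,\frac14,\frac18,\dots$. The
integrals telescope from $\|u\|_4^4$ down to $\|u\|_2^2$, and the exponents
$s$ add up to one. Thus $\pi B_2\le\prod_s(1+s)^{s-1}$. Since
$\log(1+s)\ge s-s^2/2+s^3/3-s^4/4$ and $\sum_ss^j=1/(2^j-1)$,
\begin{align*}
 -\log(\pi B_2)
 &\ge\sum_s\Bigl(s-\frac32s^2+\frac56s^3-\frac7{12}s^4+\frac14s^5\Bigr)\\
 &=1-\frac12+\frac5{42}-\frac7{180}+\frac1{124}>0.588>\log\frac95.
\end{align*}

The norms of $u_0$ follow from $|\nabla u_0|=u_0$ and
$\int_{\R^2}e^{-2j|x|}dx=\pi/(2j^2)$. The same formula gives
\[
 \frac{R(u_0)}{2\pi}=\sum_{j\ge2}\frac{4^{j-1}}{j^2\,j!}
 >\frac{5000+2962+1666+853+395+165+63+22}{10^4}>\frac{10}9.\qedhere
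\]
\end{proof}

At the concentrating end we use the Green function of $-\Delta+1$, in the form
$\Gamma(t)=2K_0(2e^{(1-t)/2})$. Bessel's equation, the expansion of $K_0$ at
zero and the formula $\int_0^\infty rK_0(r)^2dr=\frac12$ become
\begin{equation}\label{eq:green}
 \begin{gathered}
 \Gamma''=e^{1-t}\Gamma,\qquad\int_\R\Gamma^2e^{1-t}\,dt=1,\\
 \Gamma(t)=t-1-2\gE+O(te^{-t}),\qquad\Gamma'(t)=1+O(te^{-t})\qquad(t\ge1).
 \end{gathered}
\end{equation}
Both $\Gamma$ and $\Gamma'$ tend to zero at $-\infty$. Put
$E_\tau(f)=\int_{-\infty}^\tau(f'^2+e^{1-t}f^2)\,dt$. If $E_\tau(f)$ is finite
and $f$ is bounded near $-\infty$, integration by parts gives
\begin{equation}\label{eq:square}
 E_\tau(f-\Gamma)=E_\tau(f)-\Gamma'(\tau)\bigl(2f(\tau)-\Gamma(\tau)\bigr).
\end{equation}

\begin{lemma}\label{lem:test}
There are normalized functions $u$ of arbitrarily small mass $m$ such that
$R(u)>\Ccl(1+m)$.
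\end{lemma}

\begin{proof}
For large $T$, let $\ell(t)=\log(1+e^{t-T})$. Then $\ell'^2=\ell'-\ell''$ and
$\int_\R\ell^2e^{1-t}dt=O(e^{-T})$. Letting $\tau\to\infty$ in
\eqref{eq:square}, we find
\[
 a:=E_\infty(\Gamma-\ell)=T-2-2\gE+O(e^{-T}).
\]
Hence the bounded profile $w=(\Gamma-\ell)/\sqrt a$ defines a normalized
radial function $u$, and $m=a^{-1}+O(e^{-T/2})$ by \eqref{eq:green}.

Substitute $y=\log(1+e^{T-t})=\ell-t+T$, so that
$e^{1-t}|dt|=e^{1-T+y}dy$. In the region $0<y<T/2$ we have $t>T/2$, and
\[
 \Gamma-\ell=a+1-y+O(Te^{-T/2}),\qquad
 w^2=a+2(1-y)+\frac{(1-y)^2}a+O(Te^{-T/2}).
\]
Keep only this region in the integral \eqref{eq:coordinates} for $R(u)$. The
term $1+w^2$ contributes $O(Te^{-T/2})$, and
$4\pi e^{a+3-T}=\Ccl+O(e^{-T})$. Using $e^z\ge1+z+z^2/2$ for $z\ge0$, we
obtain
\begin{align*}
 R(u)&\ge\Ccl\int_0^{T/2}e^{-y}
 \Bigl(1+\frac{(1-y)^2}a+\frac{(1-y)^4}{2a^2}\Bigr)dy-O(Te^{-T/2})\\
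 &=\Ccl\Bigl(1+m+\frac92m^2\Bigr)+o(m^2).\qedhere
\end{align*}
\end{proof}

Let $d=4\pi-\lambda$ if $p=2$, and $d=4\pi$ if $p>2$. On $\N$ we have
$\|u\|_4^4\le B_2gm$. By interpolation, $\|u\|_p\to0$ for $p>2$ when either
$g$ or $m$ tends to zero. Lemma~\ref{lem:subcritical}(ii) therefore gives
\begin{equation}\label{eq:vanishing}
 R(u)\le8\pi^2B_2\,g+Cg^2\quad\text{and}\quad J_{\lambda,p}(u)\to d
 \qquad(u\in\N,\ g\to0).
\end{equation}
Applying \eqref{eq:hat} to $\varepsilon u_0$ produces members of $\N$ with
$g\to0$. Together with Lemma~\ref{lem:test}, this shows that
\begin{equation}\label{eq:barriers}
 S(\lambda,p)\ge d,\qquad S(\lambda,2)\ge\Ccl.
\end{equation}
In particular, $S(\lambda,p)$ is positive, so it too may be computed over
$\N$. For an extremal $u$, we must have $\kappa=1$ in \eqref{eq:hat}. Thus $u$
is normalized and $u^*\in\N$ is again an extremal.

\begin{lemma}\label{lem:compact}
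Let $u_n\in\N$ be a maximizing sequence for $S(\lambda,p)$ whose masses stay
in a compact subset of $(0,1)$. Then a subsequence converges in $H^1$ to an
extremal.
\end{lemma}

\begin{proof}
Write $J_{\lambda,p}=d\|\cdot\|_2^2+P$, where $P=R$ if $p=2$ and
$P=R-\lambda\|\cdot\|_p^p$ otherwise. Abbreviate $S=S(\lambda,p)$. Take a
subsequence with $m_n\to\mu\in(0,1)$ and with a weak limit $u$ as in
Lemma~\ref{lem:subcritical}(i). Then $P(u)=S-d\mu\ge(1-\mu)S>0$, so $u\ne0$.
Put $\kappa=\mu/\|u\|_2^2\ge1$. Since $\|\nabla u\|_2^2\le1-\mu$, the function
$u(x/\sqrt\kappa)$ belongs to $\A$, and its value is $S+(\kappa-1)P(u)$. Hence
$\kappa=1$ and $u$ is an extremal. It is therefore normalized, and the
convergence is strong.
\end{proof}

It remains to prove \eqref{eq:key}. Fix $u\in\N$ and $\tau\ge1$. On
$(\tau,\infty)$ define
\[
 I=4\pi\int_\tau^\infty e^{w^2+1-t}\,dt,\qquad
 \rho=\frac{4\pi}Ie^{w^2+1-t},\qquad
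 F(t)=\int_t^\infty\rho,\qquad q=F(1-F).
\]
Let $c=\int_\tau^\infty w\rho$ and $V=\int_\tau^\infty(w-c)^2\rho$ be the mean
and the variance of $w$ under the probability density $\rho$. Finally, set
\begin{equation}\label{eq:deficit}
 \D=E_\tau(cw-\Gamma)+\int_\tau^\infty(cw'-F)^2\,dt
 +\int_\tau^\infty\Bigl(\rho\log\frac\rho q-\rho+q\Bigr)dt.
\end{equation}
All three integrands are nonnegative, and the last vanishes only where
$\rho=q$.

\begin{lemma}\label{lem:entropy}
With an absolute implied constant,
\[
 \log\frac I{\Ccl}=V-\D+O\bigl((cw(\tau)+\tau)\,\tau e^{-\tau}\bigr).
\]
\end{lemma}

\begin{proof}
Unmarked integrals are over $(\tau,\infty)$. By \eqref{eq:pointwise}, $\rho$
and $F$ decay exponentially. Integration by parts and the substitution
$y=F(t)$ give
\[
 \int w'F=c-w(\tau),\qquad\int t\rho=\tau+\int F,\qquad
 \int\rho\log q=\int_0^1\log\bigl(y(1-y)\bigr)\,dy=-2.
\]
Since $\log\rho=\log(4\pi/I)+w^2+1-t$ and $\int w^2\rho=c^2+V$, the third term
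of \eqref{eq:deficit} equals
\[
 \log\frac{4\pi}I+c^2+V+2-\tau-\int F^2.
\]
By \eqref{eq:square} and the normalization $E_\tau(w)+\int w'^2=1$, the first
two terms add up to
\[
 -c^2+\int F^2+\Gamma(\tau)\Gamma'(\tau)+2cw(\tau)\bigl(1-\Gamma'(\tau)\bigr).
\]
Add these two expressions and insert \eqref{eq:green}.
\end{proof}

To choose $\tau$, we locate the peak of $e^{w^2-t}$. In the next two proofs
the index $n$ is usually omitted, and constants do not depend on it.

\begin{lemma}\label{lem:peak}
Let $u_n\in\N$ satisfy $m_n\to0$ and $R(u_n)\ge\Ccl$. For large $n$ there are
numbers $T=T_n\to\infty$ such that $w(T)^2=T+O(1)$ and, for all $s,t\ge1$,
\begin{gather}
 t-w(t)^2\ge\tfrac1{20}\min\{t,|t-T|\},\label{eq:decay}\\
 \sqrt T\,w(t)\le Ct,\qquad
 \sqrt T\,|w(t)-w(s)|\le|t-s|+C|t-s|^{1/2}.\label{eq:modulus}
\end{gather}
\end{lemma}

\begin{proof}
We work in $L^2(0,\infty)$, with the unit vectors
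$e_t=t^{-1/2}\mathbf 1_{(0,t)}$. Let $f=w(1)$ on $(0,1)$ and $f=w'$ on
$(1,\infty)$. Then $\|f\|^2\le m+g=1$ by \eqref{eq:pointwise}, and
$w(t)=\int_0^tf$ for $t\ge1$. Hence $h(t):=t-w(t)^2\ge0$ for $t\ge1$, and
\begin{equation}\label{eq:near}
 \|f-e_t\|^2\le2-\frac{2w(t)}{\sqrt t}\le\frac{2h(t)}t.
\end{equation}
For $1\le s\le t$, it follows that
\[
 1-\frac st\le2-2\sqrt{\frac st}=\|e_s-e_t\|^2
 \le\frac{4h(s)}s+\frac{4h(t)}t.
\]
Let $Z=\{t\ge1:h(t)\le t/20\}$. If $s\le t$ both lie in $Z$, the last display
gives first $t\le2s$, and then $t-s\le8h(s)+4h(t)$. In particular, $Z$ is
compact.

By \eqref{eq:pointwise}, $w_n\to0$ pointwise. We have the majorant
\eqref{eq:far} for $t\le1$, and $e^{-h}\le e^{-t/20}$ on
$[1,\infty)\setminus Z$. By dominated convergence, the contribution of
$\R\setminus Z$ to $R(u_n)$ tends to zero. Thus $\int_Ze^{-h}dt\ge1/C$ for
large $n$, and $Z$ is nonempty.

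Let $T$ minimize $h$ on $Z$. Then $|t-T|\le12h(t)$ on $Z$, which together with
the definition of $Z$ proves \eqref{eq:decay}. Moreover,
\[
 \frac1C\le\int_Ze^{-h}\,dt\le e^{-h(T)/2}\int_\R e^{-|t-T|/24}\,dt,
\]
so $h(T)=O(1)$. Since $\frac{19}{20}\le w(T)^2\le me^{T-1}$, we have
$T\to\infty$. Finally, \eqref{eq:near} gives
$\|\sqrt Tf-\mathbf 1_{(0,T)}\|\le C$, and \eqref{eq:modulus} follows by the
Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:key}
If $u_n\in\N$ and $m_n\to0$, then
\[
 \limsup_{n\to\infty}\frac{R(u_n)-\Ccl}{m_n}\le\Ccl.
\]
\end{proposition}

\begin{proof}
Pass to a subsequence that realizes the upper limit. We may assume that
$R(u_n)\ge\Ccl$. Take $T$ from Lemma~\ref{lem:peak}, and define
$I,\rho,F,c,V,\D$ with $\tau=T/2$.

\emph{The deficit tends to zero.}
On $[1,\tau]$, the bounds \eqref{eq:decay} and \eqref{eq:modulus} give
$w^4e^{w^2-t}\le CT^{-2}t^4e^{-t/20}$. With \eqref{eq:far}, this yields
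\begin{equation}\label{eq:core}
 \Ccl\le R(u_n)\le I+C(m^2+T^{-2}).
\end{equation}
For $s>-T/2$, put $\eta_n(s)=\sqrt T\,(w(T+s)-w(T))$ and
$\rho_n(s)=\rho(T+s)$. By Lemma~\ref{lem:peak} and \eqref{eq:core}, the
functions $\eta_n$ are equicontinuous, and
\begin{equation}\label{eq:domination}
 |\eta_n(s)|\le C(1+|s|),\qquad\rho_n(s)\le Ce^{-|s|/20}.
\end{equation}
The mean and the variance of $\eta_n$ under $\rho_n$ are $\sqrt T(c-w(T))$ and
$TV$, so both are bounded. Hence $c^2=T+O(1)$ and $V=O(1/T)$. Since
$w(\tau)\le c$, Lemma~\ref{lem:entropy} reads
\begin{equation}\label{eq:identity}
 \log(I/\Ccl)=V-\D+o(1/T).
\end{equation}
The left side has nonnegative lower limit by \eqref{eq:core}. Therefore
$\D\to0$.

\emph{The mass.}
The first term of \eqref{eq:deficit}, the triangle inequality and
\eqref{eq:green} give
\[
 c\sqrt m\ge\Bigl(\int_{-\infty}^\tau\Gamma^2e^{1-t}\,dt\Bigr)^{1/2}-\sqrt\D
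 =1-o(1).
\]
Thus $1/T\le(1+o(1))m$.

\emph{The variance.}
Along a subsequence, $\eta_n\to\eta$ locally uniformly on $\R$, and
$\rho_n(0)\to A\ge0$. Then, locally uniformly,
\[
 \rho_n(s)=\rho_n(0)\exp\Bigl(\frac{2w(T)}{\sqrt T}\eta_n(s)
 +\frac{\eta_n(s)^2}T-s\Bigr)\longrightarrow\rho_\infty(s):=Ae^{2\eta(s)-s}.
\]
By \eqref{eq:domination}, $\rho_\infty$ is a probability density, so $A>0$.
Also $F(T+s)\to F_\infty(s):=\int_s^\infty\rho_\infty\in(0,1)$ locally
uniformly. Since $\D\to0$ and $c/\sqrt T\to1$, the second and third terms of
\eqref{eq:deficit} give, respectively,
\[
 \eta'=F_\infty,\qquad\rho_\infty=F_\infty(1-F_\infty).
\]
With $y=1-F_\infty$, we have $y'=\rho_\infty$ and $(\log y)'=F_\infty=\eta'$.
Thus $\eta$ differs from $\log y$ by a constant, and $y$ is uniformly
distributed on $(0,1)$ under $\rho_\infty$. By \eqref{eq:domination} and
dominated convergence,
\[
 TV\longrightarrow\int_0^1(\log y)^2\,dy-\Bigl(\int_0^1\log y\,dy\Bigr)^2=1.
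\]
As $\D\ge0$, \eqref{eq:identity} now gives
$\log(I/\Ccl)\le(1+o(1))/T\le(1+o(1))m$. Substitution in \eqref{eq:core},
where $T^{-2}=O(m^2)$, completes the proof.
\end{proof}

\section{Threshold attainment and endpoint slopes}\label{sec:proofs}

By Proposition~\ref{prop:key}, $\limsup J_{\lambda,p}\le\Ccl$ as $m\to0$ in
$\N$. By \eqref{eq:vanishing}, $J_{\lambda,p}\to d$ as $m\to1$.
Lemma~\ref{lem:compact} therefore shows that
\begin{equation}\label{eq:interior}
 S(\lambda,p)\ \text{is attained whenever}\ S(\lambda,p)>\max\{d,\Ccl\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
We have $Q_-=R/g$ and $Q_+=4\pi+(R-\Ccl)/m$. On $\N$,
Proposition~\ref{prop:key} and \eqref{eq:vanishing} give
\begin{align*}
 \limsup_{m\to0}Q_-&\le\Ccl,&\limsup_{m\to1}Q_-&\le8\pi^2B_2,\\
 \limsup_{m\to0}Q_+&\le4\pi+\Ccl,&\lim_{m\to1}Q_+&=4\pi-\Ccl.
\end{align*}
On the other hand, Lemmas~\ref{lem:gap} and~\ref{lem:test} give
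\[
 D_*\ge Q_-(u_0)>\frac{40\pi}9>\max\{8\pi^2B_2,4\pi\},\qquad
 \lambda_+>4\pi+\Ccl.
\]
So the masses of a maximizing sequence in $\N$ for either quotient stay in a
compact subset of $(0,1)$. By Lemma~\ref{lem:subcritical}(i), $D_*$ and
$\lambda_+$ are finite. This proves the initial inequalities.

For normalized $u$,
\begin{equation}\label{eq:quotients}
 J_{\lambda,2}(u)-d=g\,\bigl(Q_-(u)-d\bigr),\qquad
 J_{\lambda,2}(u)-\Ccl=m\,\bigl(Q_+(u)-\lambda\bigr).
\end{equation}
In view of \eqref{eq:barriers}, $S(\lambda,2)=d$ exactly when
$\lambda\le\lambda_-$, and $S(\lambda,2)=\Ccl$ exactly when
$\lambda\ge\lambda_+$. By \eqref{eq:quotients} there is no extremal outside
$[\lambda_-,\lambda_+]$, and by \eqref{eq:interior} there is one at every
interior parameter.

Again by \eqref{eq:quotients}, a maximizing sequence for $Q_\pm$ in $\N$ is
maximizing for $S(\lambda_\pm,2)$. By Lemma~\ref{lem:compact}, a subsequence
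converges strongly to an extremal at $\lambda_\pm$, and this extremal
maximizes $Q_\pm$. Now let $u_n$ be centred radial extremals at
$\lambda_n\to\lambda_\pm$. From \eqref{eq:barriers} and \eqref{eq:quotients}
we get $Q_-(u_n)\ge4\pi-\lambda_n$ and $Q_+(u_n)\ge\lambda_n$. Thus $u_n$ is
itself a maximizing sequence for $Q_\pm$. This proves (i) and (ii).

Rearrangement preserves extremality and mass, so by (ii) the values $m_\pm$
are attained and lie in $(0,1)$. If $v$ is an extremal at $\lambda_0$ and $u$
is one at $\lambda$, testing each at the other parameter gives
\begin{equation}\label{eq:squeeze}
 (\lambda_0-\lambda)\|v\|_p^p\le S(\lambda,p)-S(\lambda_0,p)
 \le(\lambda_0-\lambda)\|u\|_p^p.
\end{equation}
For extremals $u_h^\pm$ at $\lambda_\pm\mp h$, we obtain
\[
 \|u_h^-\|_2^2\le\frac{D_*-S(\lambda_-+h,2)}h\le m_-,\qquad
 m_+\le\frac{S(\lambda_+-h,2)-\Ccl}h\le\|u_h^+\|_2^2.
\]
By (ii), applied to the rearrangements, every limit point of
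$\|u_h^\pm\|_2^2$ as $h\downarrow0$ is the mass of an extremal at
$\lambda_\pm$. Hence all terms of the first chain tend to $m_-$, and all terms
of the second tend to $m_+$. The two remaining derivatives are read off
from (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
For normalized $u$,
\begin{equation}\label{eq:p-quotient}
 Q_p(u)=\frac{R(u)-4\pi g}{\|u\|_p^p},\qquad
 J_{\lambda,p}(u)-4\pi=\|u\|_p^p\bigl(Q_p(u)-\lambda\bigr).
\end{equation}
Lemma~\ref{lem:gap} gives $\lambda_*(p)\ge Q_p(u_0)>0$ and
$\lambda_*(4)>16\pi^2/9$. Let $u_n\in\N$ be a maximizing sequence for $Q_p$.
We may assume that $Q_p(u_n)\ge\delta>0$, so that $R(u_n)>4\pi g_n$. Since
$\Ccl<4\pi$, Proposition~\ref{prop:key} keeps $m_n$ away from zero.

Suppose that $g_n\to0$ along a subsequence. If $p=4$, then
Lemmas~\ref{lem:subcritical}(ii) and~\ref{lem:gap} give
\[
 Q_4(u_n)\le8\pi^2-\frac{4\pi-Cg_n}{B_2}<\frac{4\pi^2}5
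\]
for large $n$, contrary to $\lambda_*(4)>16\pi^2/9$. If $p<4$, then
$\|u_n\|_p^p\le R(u_n)/\delta\le Cg_n$ and $\|u_n\|_6^6\le Cg_n^2$. H\"older's
inequality between $L^p$ and $L^6$ gives $\|u_n\|_4^4\le Cg_n^{2-\theta}$,
where $\theta=2/(6-p)<1$. Hence $R(u_n)=o(g_n)$ by
Lemma~\ref{lem:subcritical}(ii), contrary to $R(u_n)>4\pi g_n$.

The masses therefore stay in a compact subset of $(0,1)$. The limit $u$ in
Lemma~\ref{lem:subcritical}(i) satisfies $R(u)\ge4\pi\inf_ng_n>0$. Thus
$u\ne0$, and $\lambda_*(p)\le R(u)/\|u\|_p^p<\infty$.

By \eqref{eq:barriers} and \eqref{eq:p-quotient}, $S(\lambda,p)=4\pi$ exactly
when $\lambda\ge\lambda_*(p)$, and there is no extremal for
$\lambda>\lambda_*(p)$. For $\lambda<\lambda_*(p)$ there is one, by
\eqref{eq:interior}. The sequence $u_n$ is maximizing for $S(\lambda_*(p),p)$.
By Lemma~\ref{lem:compact}, a subsequence converges strongly to an extremal,
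which maximizes $Q_p$. This proves (i). Centred radial extremals at
$\lambda_n\to\lambda_*(p)$ satisfy $Q_p\ge\lambda_n$, so they form such a
maximizing sequence, and (ii) follows.

In particular, $\sigma_p$ is attained and positive, and \eqref{eq:squeeze}
gives
\[
 \sigma_p\le\frac{S(\lambda_*(p)-h,p)-4\pi}h\le\|u_h\|_p^p.
\]
By (ii), applied to $u_h^*$, the right side has upper limit at most $\sigma_p$
as $h\downarrow0$. This proves (iii).
\end{proof}

\end{document}
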